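\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CCI}{\hat{\mathbb{C}}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\Ratp}{\mathrm{Rat}_{+}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Int}{int}

\begin{document}
\title{A Short Proof of Convergence and of Negativity of Lyapunov Exponents\\
for Generic Random Rational Dynamical Systems
\footnote{2020 MSC: 37F10, 37H10. Keywords: Random complex dynamics; Rational semigroups;
Trapping regions; Weak mean stability; Random relaxed Newton's method.}}
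\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sumi proved that a generic i.i.d.\ random dynamical system drawn from finitely many
holomorphic families of rational maps has asymptotically periodic distributions, and
negative Lyapunov exponents at all but countably many initial points, even if the maps
share repelling cycles. We give a short self-contained proof. Its main step shows that,
after one small enlargement of the support of the noise, only finitely many points cannot
be steered into a trapping region. The tools are Montel's theorem, local normal forms at
fixed points, Fatou's finiteness theorem for attracting cycles, and textbook probability.
The proof also removes the non-exceptionality hypothesis from Sumi's theorem on Lyapunov
exponents. As an application we recover the almost sure convergence of the random relaxed
Newton's method.
\end{abstract}

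\section{Introduction and the main results}

We study the orbits obtained on the Riemann sphere $\CCI$ by applying, at each step, a
rational map drawn independently from a fixed distribution. One rational map of degree at
least two is chaotic on its Julia set, but noise tends to destroy this chaos. Forn\ae ss
and Sibony \cite{FS} found this for small perturbations of a single map. Sumi
\cite{S11,S13} treated noise of any size, and Sumi and Watanabe \cite{SW} treated Markovian
noise. The genericity theorems of these papers assume that the noise can move every point,
apart from $\infty$ in the polynomial case. This fails for the family $\lambda z(1-z)$ and
for relaxed Newton maps, whose members have common fixed points that may repel. Such
families were handled by Sumi in \cite{S21}, by a long argument. Our purpose is to give a
short proof of the main theorems of \cite{S21}.

Let $\Ratp$ be the space of rational maps of degree at least two, with the topology of
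uniform convergence. Distances $d$, balls $B(\cdot,\cdot)$ and norms of derivatives are
spherical. For a compact set $\G\subset\Ratp$, let $G$ be the semigroup generated by $\G$.
Its {\bf Fatou set} $F(G)$ is the largest open set on which $G$ is normal, its
{\bf Julia set} is $J(G)=\CCI\setminus F(G)$, and its {\bf kernel Julia set} is
$J_{\ker}(G)=\bigcap_{g\in G}g^{-1}(J(G))$. A {\bf minimal set} is a non-empty compact set
$L$ that is minimal subject to $f(L)\subset L$ for all $f\in\G$. It is {\bf attracting} if
there are $n\in\NN$ and open sets $A,B$, with $L\subset B\subset\overline B\subset A$ and
$\sharp(\CCI\setminus A)\ge3$, such that every composition of $n$ elements of $\G$ maps $A$
into $B$.

For a compactly supported Borel probability measure $\tau$ on $\Ratp$, we apply these terms
to $\G=\supp\tau$ and write $G_\tau$ for $G$. The {\bf transition operator} on $C(\CCI)$ is
$M_\tau\varphi(z)=\int\varphi(f(z))\,d\tau(f)$, and $M_\tau^*$ is its dual. ``Almost
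surely'' (a.s.) refers to the measure $\tilde\tau=\tau^{\otimes\NN}$ on sequences
$\g=(\g_1,\g_2,\dots)$. We put $\g_{n,k}=\g_n\circ\dots\circ\g_k$, with
$\g_{k-1,k}=\mathrm{Id}$, and for an initial point $z$ we write $z_n=\g_{n,1}(z)$. The set
of normality of $\{\g_{n,1}\}_n$ is $F_\g$, and $J_\g=\CCI\setminus F_\g$. On a finite
minimal set $L$ the random orbit is an irreducible Markov chain. If $\omega$ is its
stationary distribution, the {\bf Lyapunov exponent} of $(\tau,L)$ is
\[
\chi(\tau,L)=\sum_{w\in L}\omega(w)\int\log\|Df_w\|\,d\tau(f)\in[-\infty,\infty).
\]

Let $\Y=\Y_1\cup\dots\cup\Y_m$ be a locally compact subset of $\Ratp$, where each
$\Y_j=\{f_{j,\lambda}\mid\lambda\in\Lambda_j\}$ is a non-constant holomorphic family over a
connected complex manifold $\Lambda_j$. A compact subset of $\Y$ is {\bf admissible} if it
meets every $\Y_j$. Let $\M$ be the space of Borel probability measures on $\Y$ with
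admissible support. Convergence in $\M$ means weak convergence together with Hausdorff
convergence of the supports.

Let $\Sigma_j$ be the set of $z$ for which $f_{j,\lambda}(z)$ does not depend on $\lambda$.
It is finite, since two distinct rational maps agree at only finitely many points. A step
$z\mapsto f_{j,\lambda}(z)$ with $z\in\Sigma_j$ is called {\bf rigid}, and a
{\bf rigid cycle} is a closed path of rigid steps. The {\bf singular set} $S$ is the largest
subset of $\bigcap_j\Sigma_j$ that all elements of $\Y$ map into itself. All admissible sets
induce the same self-maps of $S$, so they have the same minimal sets inside $S$. We call
these the {\bf singular minimal sets}. Our hypotheses are the following.
\begin{itemize}
\item[(H1)] Every $\tau\in\M$ has an attracting minimal set.
\item[(H2)] For each $j$ and each point $w$ of a singular minimal set, the function
$\lambda\mapsto D(f_{j,\lambda})_w$ is non-constant or identically zero.
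\item[(H3)] Every rigid cycle lies in a singular minimal set.
\end{itemize}
If $m=1$, then (H3) is automatic, because a rigid cycle is a periodic orbit of every member
of the family. Also, (H1) always holds for polynomials.

The first main result describes the limiting behaviour of the system. Weak mean stability is
recalled in Definition~\ref{d:wms}.

\begin{thm}[Convergence]\label{t:1}
Assume {\em (H1)--(H3)}. There is an open and dense subset $\A$ of $\M$ such that every
$\tau\in\A$ is weakly mean stable and satisfies the following.
\begin{itemize}
\item[{\em (I)}] There are $l,r\in\NN$, probability measures $\eta_1,\dots,\eta_r$ on $\CCI$
fixed by $(M_\tau^*)^l$, and functions $\alpha_1,\dots,\alpha_r:\CCI\to[0,1]$ such that
\[
\lim_{n\to\infty}M_\tau^{nl}\varphi(z)=\sum_{i=1}^r\alpha_i(z)\int\varphi\,d\eta_i
\qquad(z\in\CCI,\ \varphi\in C(\CCI)).
\]
\item[{\em (II)}] The set $J_{\ker}(G_\tau)$ lies in $S$, so it is finite. There are finitely
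many minimal sets, and each is attracting or lies in $J_{\ker}(G_\tau)$. For every
$z\in\CCI$, a.s.\ there is a minimal set $L$ with $d(z_n,L)\to0$.
\end{itemize}
\end{thm}

To state the second main result, call a minimal set $L$ {\bf contracting} if it is
attracting, or if it is finite, lies in $J_{\ker}(G_\tau)$ and has $\chi(\tau,L)<0$.

\begin{thm}[Negativity of Lyapunov exponents]\label{t:2}
Assume {\em (H1)--(H3)}. The set $\A$ can be chosen so that every $\tau\in\A$ also satisfies
the following.
\begin{itemize}
\item[{\em (I)}] There are $\rho_\tau\in(0,1)$ and a set $\Omega_\tau\subset\CCI$ whose
complement is at most countable, with this property. For each $z\in\Omega_\tau$, a.s.\ there
is a contracting minimal set $L$ such that, for every $k\ge0$,
\begin{itemize}
\item[{\em (a)}] $\displaystyle\limsup_{n\to\infty}\frac1n\log\|D(\g_{k+n,k+1})_{z_k}\|
\le\log\rho_\tau<0$;
\item[{\em (b)}] there are $\delta,\zeta>0$ such that, for all $n\in\NN$,
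\[
\diam\g_{k+n,k+1}(B(z_k,\delta))\le\zeta\rho_\tau^n,\qquad d(z_{k+n},L)\le\zeta\rho_\tau^n .
\]
\end{itemize}
\item[{\em (II)}] Almost surely, $J_\g$ has zero area and the orbit of every point of $F_\g$
tends to a contracting minimal set.
\end{itemize}
\end{thm}

\begin{rem}
Theorems~\ref{t:1} and \ref{t:2} contain \cite[Theorems 1.1 and 1.2]{S21}, which are the case
$m=1$. There (H1) follows from the hypothesis ``mild'', and (H2) is the hypothesis ``nice''.
For $m>1$ Sumi also assumes that there is no ``peripheral cycle''. This means that, for any
compact $\G\subset\Y$, every rigid cycle of $\G$ meets a minimal set of $\G$ contained in
$\bigcup_j\Sigma_j$. It implies (H3): if $\G$ contains the image of a non-empty open subset of
each $\Lambda_j$, then every finite minimal set of $\G$ is singular. The further properties
listed in the detailed versions \cite[Theorems 3.77 and 3.82]{S21} are derived in
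Section~\ref{ss:compl}.

For Theorem~\ref{t:2}, Sumi assumes in addition that $\Y$ is {\bf non-exceptional}, that is,
$\chi(\cdot,L)\not\equiv0$ on $\M$ for each singular minimal set $L$. We do not need this
assumption, and Example~\ref{ex} shows that it can fail.
\end{rem}

The third main result concerns root finding. Let $g$ be a polynomial of degree at least two,
$Q_g$ its set of roots, and $Z_g=\{z\in\CC\mid g'(z)=0\ne g(z)\}$. Put
$N_\lambda(z)=z-\lambda g(z)/g'(z)$ for $\lambda\in\Lambda=\{|\lambda-1|<1\}$. We identify
$\Y=\{N_\lambda\}$ with $\Lambda$.

\begin{thm}[Random relaxed Newton's method; cf.\ {\cite[Theorem 1.4]{S21}}]\label{t:3}
\leavevmode
\begin{itemize}
\item[{\em (I)}] Let $\tau\in\M$ have no atoms, and suppose that
$\Int(\supp\tau)\supset\{|\lambda-1|\le\frac12\}$. For every $z\in\CC\setminus Z_g$, a.s.\ $z_n$
tends to a root of $g$ exponentially fast. Almost surely, $J_\g$ has zero area and the orbit of
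every point of $F_\g$ tends to a root exponentially fast.
\item[{\em (II)}] The conclusions of Theorems~\ref{t:1} and \ref{t:2} hold on an open and
dense set $\A\subset\M$ containing all the measures in {\em (I)}. For $\tau\in\A$, each root is
an attracting minimal set, $\{\infty\}$ is the only non-attracting minimal set, and
$J_{\ker}(G_\tau)=Z_g\cup\{\infty\}$.
\end{itemize}
\end{thm}

The proof in \cite{S21} first develops a theory of systems with finite kernel Julia set, using
the no-wandering-domain theorem. It then enlarges the support several times. Along the way it
uses the bifurcation theory of minimal sets from \cite{S13} and sorts the singular minimal sets
into four types, two of which require Brjuno's theorem and a theorem of Hinkkanen and Martin
\cite{HM}. None of these ingredients is used here.

Our strategy is as follows. Given $\G$, choose a trapping region $V$ containing all its
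attracting minimal sets, and enlarge $\G$ once, to a small neighbourhood $\G'$. Let $K$ be the
set of points that $\G'$ cannot steer into $V$. Every non-rigid step of $\G$ maps $K$ into its
interior. So if $K$ were infinite, $\Int K$ would be a trapping region for $\G$, except for some
singular minimal sets on its boundary. A normal family argument shows that these sets repel.
{\bf Cutting them off leaves a trapping region for $\G$ inside $K$}, contrary to the choice of
$V$. Hence $K$ is finite (Proposition~\ref{p:key}). After this, the dynamics is governed by one
finite Markov chain, whose states are components of $V$ and points of $K$.

Several ideas come from earlier work. Enlarging the support is the method of \cite{S13,S21}, and
weak mean stability was introduced in \cite{S21}. Trapping regions and their dual repellers
belong to Conley's theory \cite{Co}; see \cite{BV,LRR} for set-valued systems. Rescaling by a
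linearized map, as in Lemma~\ref{l:rate}, is familiar from groups of holomorphic germs
\cite{Na}. Lemma~\ref{l:nonneg} uses Lamperti's method \cite{La}, which has been applied to
vanishing exponents of real random maps in \cite{GH,HJS}; for neutral holomorphic germs see
\cite{GP}. Steps adapted from \cite{S21} are marked, and all of them are proved here.

Section~\ref{s:pre} collects deterministic lemmas. Theorems~\ref{t:1} and \ref{t:2} are proved
in Section~\ref{s:random} and Theorem~\ref{t:3} in Section~\ref{s:newton}. Section~\ref{s:ex}
gives an exceptional family.

\section{Preliminaries}\label{s:pre}

We use these classical facts \cite{Mi}.
\begin{itemize}
\item (Montel) Holomorphic maps into a fixed non-dense open subset of $\CCI$ form a normal family.
\item (Schwarz--Pick) Holomorphic maps do not increase hyperbolic metrics, and the inclusion of a
proper subdomain strictly decreases them.
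\item (K\oe nigs, B\"ottcher) Near a repelling fixed point a map is conjugate to
$\zeta\mapsto\mu\zeta$, and near a superattracting one to $\zeta\mapsto\zeta^s$ with $s\ge2$.
\item (Fatou) Each $f\in\Ratp$ has $J(f)\ne\emptyset$ and only finitely many attracting cycles.
\end{itemize}
From probability we use the basic theory of finite Markov chains, the Perron--Frobenius theorem,
L\'evy's zero--one law and the submartingale convergence theorem \cite{Du,Se}.

\medskip\noindent{\bf Notation.}
Let $\G\subset\Ratp$ be non-empty and compact. A {\bf word} is a composition of elements of $\G$,
called its {\bf letters}, and $\G^n$ is the set of words of length $n$. The set
$\G(A)=\bigcup_{f\in\G}f(A)$ is open if $A$ is open and compact if $A$ is compact. We call $A$
{\bf invariant} if $\G(A)\subset A$. Distinct minimal sets are disjoint, and every non-empty
compact invariant set contains a minimal set.

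\begin{df}
A {\bf trap} for $\G$ is an open set $V\ne\emptyset,\CCI$ with $\G(\overline V)\subset V$. We
denote by $D(\G,V)$ the compact invariant set of points that no word maps into $V$.
\end{df}

Rational maps are onto, so a trap is not dense, and it lies in $F(G)$ by Montel's theorem. Hence a
finite union of traps is a trap. A trap for $\G$ is also a trap for every compact set close to $\G$.

\begin{lem}\label{l:trap}
\leavevmode
\begin{itemize}
\item[{\em (i)}] If $A\ne\emptyset,\CCI$ is open and $\G^N(\overline A)\subset A$ for some $N\ge1$,
then $A$ lies in a trap, each point of which is mapped into $A$ by some word.
\item[{\em (ii)}] For each trap $V$ there is $\theta\in(0,1)$ such that, for every compact subset $B$
of a component of $V$, we have $\diam g(B)=O(\theta^n)$ uniformly in $g\in\G^n$.
\item[{\em (iii)}] A minimal set is attracting if and only if it lies in a trap. A compact invariant
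set that meets a trap $V$ contains a minimal set lying in $\G(\overline V)$.
\item[{\em (iv)}] If $\G$ has an attracting minimal set, then one trap contains all of them.
\end{itemize}
\end{lem}

\begin{proof}
(i) This is the usual construction of an attractor block (cf.\ \cite{BV}). The sets
$A_i=\{z\mid\G^i(\{z\})\subset A\}$ are open, with $A_0=A$, $\G(A_i)\subset A_{i-1}$ and
$\overline A\subset A_N$. Starting from $B_N=A$, choose open sets $B_{i-1}\supset\G(\overline{B_i})$
with $\overline{B_{i-1}}\subset A_{i-1}$. Then $V=B_1\cup\dots\cup B_N$ satisfies
$\G(\overline V)\subset V$. For $f\in\G$, Montel's theorem gives $A\subset F(f)$, so
$V\subset F(f)\ne\CCI$.

(ii) Choose an open set $V'$ with $\G(\overline V)\subset V'\subset\overline{V'}\subset V$, and give
each component of $V$ and of $V'$ its hyperbolic metric. The maps $f:V\to V'$, $f\in\G$, do not
expand. The inclusion $V'\to V$ contracts by a factor $\theta<1$ on the compact set $\G(\overline V)$.
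So each $f\in\G$ contracts the metric of $V$ by $\theta$. As $V$ omits a disc, its metric dominates a
constant multiple of the spherical metric.

(iii) If $K$ is compact, invariant and meets $V$, then $K\cap\G(\overline V)$ is non-empty, compact and
invariant. This proves the second claim. In the first, necessity follows from (i). For sufficiency take
$A=V$, $B=V'$ and $n=1$ in the definition.

(iv) Fix $f\in\G$, and let $L$ be a minimal set in a trap $V$. Only finitely many components of $V$ meet
$L$, so some iterate of $f$ maps one of them into itself, as a strict hyperbolic contraction. Hence $L$
contains an attracting cycle of $f$. By Fatou's theorem there are only finitely many such $L$, and we
take a union of traps.
\end{proof}

A {\bf cycle of $\G$} in a set $L$ is a point $q\in L$ together with a word $g$ fixing $q$. We call it
attracting or repelling if $\|Dg_q\|<1$ or $\|Dg_q\|>1$, respectively.

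\begin{lem}[cf.\ {\cite[Lemma 3.76]{S21}}]\label{l:cycle}
Let $L$ be a finite minimal set. If all cycles in $L$ are attracting, then $L$ is attracting. If all are
repelling, then $\|Dg_w\|\ge3$ for all $w\in L$ and $g\in\G^N$, once $N$ is large.
\end{lem}

\begin{proof}
By compactness, the values $\|Dg_q\|$ of the cycles of length at most $\sharp L$ stay away from $1$. From
a path of length $N$ in $L$, delete such cycles until fewer than $\sharp L$ steps remain. At least
$N/\sharp L-1$ cycles are deleted. The remaining steps contribute a factor that is bounded above. In the
repelling case it is also bounded below, since every step lies on a cycle and so has non-zero derivative.
Thus $\|Dg_w\|$ tends uniformly to $0$ in the first case and to $\infty$ in the second. In the first case,
apply Lemma~\ref{l:trap}(i) to a small ball $B(L,\varepsilon)$.
\end{proof}

The next lemma says that, within an invariant open set, the speed of approach to a repelling point cannot
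depend much on a holomorphic parameter.

\begin{lem}\label{l:rate}
Let $h$ be a rational map, $U$ a non-dense open set with $h(U)\subset U$, and $p\notin U$ a repelling fixed
point of $h$. Let $\Delta$ be a connected complex manifold, and let $a_n:\Delta\to U$ be holomorphic maps
with $a_n(t_0)\to p$ for some $t_0\in\Delta$. Then the set of $t$ such that
$d(a_n(t),p)/d(a_n(t_0),p)\to0$ has empty interior.
\end{lem}

\begin{proof}
Take a coordinate at $p$ in which $h(\zeta)=\mu\zeta$ for $|\zeta|\le1$. For large $n$, choose $k_n\ge0$
with $|\mu|^{-1}\le|\mu^{k_n}a_n(t_0)|<1$. The maps $h^{k_n}\circ a_n:\Delta\to U$ form a normal family. They
tend to $p$ at every $t$ in the set in question, but they stay away from $p$ at $t_0$. If that set had an
interior point, a limit function would contradict the identity theorem.
\end{proof}

\begin{df}\label{d:wms}
The set $\G$, or a measure with support $\G$, is {\bf weakly mean stable} if it has a trap $V$ such that
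$D(\G,V)$ is finite and every minimal set in $D(\G,V)$ contains a repelling cycle.
\end{df}

By Lemma~\ref{l:trap}(i), this agrees with \cite[Definition 3.72]{S21}. In this situation put $D=D(\G,V)$.
For each $w\in D$ we can choose words $u_w,h_w$ such that $p_w=u_w(w)\in D$ is a repelling fixed point of
$h_w$. For a compact set $\tilde\G$ close to $\G$, replace each letter by a nearest element of $\tilde\G$.
This gives words $\tilde u_w,\tilde h_w$, and $\tilde h_w$ has a repelling fixed point $\tilde p_w$ close
to $p_w$.

\begin{lem}[cf.\ {\cite[Lemma 3.74]{S21}}]\label{l:open}
If $\delta>0$ is small and $\tilde\G$ is close enough to $\G$, depending on $\delta$, then
\[
D(\tilde\G,V)\subset\bigcup_{w\in D}\bigl(B(w,\delta)\cap\tilde u_w^{-1}(\tilde p_w)\bigr).
\]
In particular, weak mean stability is an open condition.
\end{lem}

\begin{proof}
The complement of $B(D,\delta)$ is covered by finitely many closed discs, each mapped into $V$ by some word.
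This persists for $\tilde\G$, so $\tilde D:=D(\tilde\G,V)\subset B(D,\delta)$. Let
$z\in\tilde D\cap B(w,\delta)$. The sets $\tilde u_w(B(w,\delta))$ and $\tilde h_w(B(p_w,\delta))$ lie within
$O(\delta)$ of $p_w$, so they meet $B(D,\delta)$ only in $B(p_w,\delta)$. Since $\tilde D$ is invariant, the
whole $\tilde h_w$-orbit of $\tilde u_w(z)$ stays in $B(p_w,\delta)$. On this ball $\tilde h_w$ multiplies
distances to $\tilde p_w$ by at least a fixed factor greater than $1$. Hence $\tilde u_w(z)=\tilde p_w$. It
follows that $\tilde D$ is finite and that each minimal set in it contains some $\tilde p_w$.
\end{proof}

\section{Random complex dynamical systems}\label{s:random}

In Sections~\ref{ss:conv} and \ref{ss:lyap}, $\tau$ is any weakly mean stable measure. We write
$\G=\supp\tau$ and $M=M_\tau$, and we take $V$ and $D=D(\G,V)$ from Definition~\ref{d:wms}. In
Section~\ref{ss:generic} we show that such measures are dense.

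\subsection{Convergence of weakly mean stable systems}\label{ss:conv}

\begin{prop}\label{p:conv}
\leavevmode
\begin{itemize}
\item[{\em (i)}] We have $J_{\ker}(G_\tau)=D$. There are finitely many minimal sets, and each lies in $V$ or
in $D$.
\item[{\em (ii)}] For each $z\in\CCI$, a.s.\ there are a minimal set $L$ and points $w_n\in L$ such that
$d(z_n,w_n)\to0$ and $w_{n+1}=\g_{n+1}(w_n)$ for large $n$.
\item[{\em (iii)}] Each minimal set $L$ is a disjoint union of compact sets $L_i$, $i\in\mathbb Z/r_L\mathbb Z$,
with $\G(L_i)\subset L_{i+1}$. There are probability measures $\omega_{L,i}$ on $L_i$ with
$M^*\omega_{L,i}=\omega_{L,i+1}$ such that $M^{nr_L}\varphi\to\int\varphi\,d\omega_{L,i}$ uniformly on $L_i$ for
each $\varphi\in C(\CCI)$.
\item[{\em (iv)}] Let $l=\prod_Lr_L$, and let $\alpha_{L,i}(z)$ be the probability that $d(z_{nl},L_i)\to0$. Then
$M^{nl}\varphi(z)\to\sum_{L,i}\alpha_{L,i}(z)\int\varphi\,d\omega_{L,i}$ for all $z\in\CCI$ and
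$\varphi\in C(\CCI)$.
\end{itemize}
\end{prop}

\begin{proof}
(i) Since $V\subset F(G_\tau)$, we have $J_{\ker}(G_\tau)\subset D$. Conversely, the invariant set $D$ lies in
$J(G_\tau)$, because each of its points is mapped by a word to a repelling fixed point of a word.

Let $X=\G(\overline V)\cup D$. Divide $X$ into finitely many disjoint compact {\bf cells}: the single points of
$D$, and the non-empty intersections of $\G(\overline V)$ with components of $V$. Each $f\in\G$ maps each cell into
a cell, which depends on $f$ in a locally constant way. So $Q(C,C')=\tau\{f\mid f(C)\subset C'\}$ defines a finite
Markov chain on the cells, and every transition made by some $f\in\G$ has positive probability. By
Lemma~\ref{l:trap}(ii),
\begin{equation}\label{e:cell}
\diam g(C)=O(\theta^n)\quad\text{uniformly over cells $C$ and words $g\in\G^n$.}
\end{equation}
By Lemma~\ref{l:trap}(iii), every minimal set $L$ lies in $\G(\overline V)$ or in $D$. The cells meeting $L$ form a
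recurrent class, because every point of $L$ has a dense $G_\tau$-orbit in $L$. Conversely, the union of a recurrent
class is compact and invariant, so it contains a minimal set. By \eqref{e:cell}, two minimal sets that meet the same
cell coincide. Thus minimal sets correspond bijectively to recurrent classes.

(ii) Let $e(z)$ be the probability that the orbit of $z$ enters $V$. This function is lower semicontinuous by Fatou's
lemma, and it is positive off $D$. So it has a positive lower bound outside each neighbourhood of $D$. By L\'evy's
zero--one law, $e(z_n)$ tends a.s.\ to the indicator of the event that the orbit enters $V$. Hence a.s.\ the orbit
either enters $V$ or tends to $D$ (cf.\ \cite[Lemma 3.15]{S21}). In the first case it enters $X$. In the second, since
$D$ is finite and $\G$ is equicontinuous, the nearest points $w_n\in D$ satisfy $w_{n+1}=\g_{n+1}(w_n)$ for large $n$.
In both cases $(z_n)$ is asymptotic to an orbit in $X$ started at some time. Almost surely, for all starting times and
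starting cells, the chain of cells reaches a recurrent class. The cell reached contains a point of a minimal set, and
by \eqref{e:cell} the orbit of this point is asymptotic to $(z_n)$.

(iii) Let $r=r_L$ be the period of the recurrent class of $L$, and let $L_i$ be the part of $L$ in the $i$-th cyclic
subclass. On this subclass the rows of $Q^{nr}$ tend to one probability vector $\pi$. Choose a point $x_C$ in each cell
$C$ of the subclass. If $z\in L_i$ lies in the cell $C_0$, then conditioning at time $nr$ and using \eqref{e:cell} gives
\[
\Bigl|M^{(n+k)r}\varphi(z)-\sum_CQ^{nr}(C_0,C)\,M^{kr}\varphi(x_C)\Bigr|\le\varepsilon_k,
\]
where $\varepsilon_k\to0$ does not depend on $n$ or $z$. Hence
$\limsup_n\sup_{L_i}|M^{nr}\varphi-s_k|\le\varepsilon_k$, where $s_k=\sum_C\pi(C)M^{kr}\varphi(x_C)$. So
$M^{nr}\varphi$ tends uniformly on $L_i$ to a constant. This constant is a positive normalized linear functional of
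$\varphi|_{L_i}$, which defines $\omega_{L,i}$. The identity $M^{nr}M=MM^{nr}$ gives $M^*\omega_{L,i}=\omega_{L,i+1}$.

(iv) By (ii), a.s.\ $z_{nl}$ tends to one of the sets $L_i$. Given $\varepsilon>0$, choose $k$ so that
$|M^{kl}\varphi-\int\varphi\,d\omega_{L,i}|<\varepsilon$ on $L_i$, and therefore near $L_i$, for all $L$ and $i$. Since
$M^{(n+k)l}\varphi(z)$ is the expectation of $M^{kl}\varphi(z_{nl})$, all its limit points as $n\to\infty$ are within
$\varepsilon$ of the stated value.
\end{proof}

\subsection{Lyapunov exponents}\label{ss:lyap}

We first show that a minimal set in $D$ with non-negative exponent can attract an orbit only by being hit.

\begin{lem}\label{l:nonneg}
Let $L\subset D$ be a minimal set with $\chi=\chi(\tau,L)\ge0$, on which no element of $\G$ has a critical point. For
every $z\in\CCI$, the probability that $z_n$ tends to $L$ without ever lying in $L$ is zero.
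\end{lem}

\begin{proof}
The chain on $L$ is irreducible. So the Poisson equation has a solution $b:L\to\mathbb R$, and the Perron--Frobenius
theorem gives $c:L\to(0,\infty)$ and $\vartheta>0$, such that for all $w\in L$
\[
\int\bigl(\log\|Df_w\|+b(f(w))\bigr)d\tau(f)=b(w)+\chi,\qquad
\int\|Df_w\|\,c(f(w))\,d\tau(f)=\vartheta c(w).
\]
Put $\xi(f,w)=\|Df_w\|\,c(f(w))/c(w)$. Integrating $\xi-1\ge\log\xi$ against $\tau\otimes\omega$ gives
$\vartheta-1\ge\chi\ge0$. If $\vartheta=1$, then $\xi\equiv1$ on $\G\times L$, which is impossible because $L$ contains a
repelling cycle. Hence $\vartheta>1$.

For $x\notin L$ close to $w\in L$, put $t=d(x,w)$ and
\[
\Phi(x)=\log t+b(w)+a\,c(w)\,t,
\]
where $a>0$ is a constant. We have $d(f(x),f(w))=\|Df_w\|\,t\,(1+O(t))$ uniformly in $f\in\G$. Therefore
\[
\int\Phi(f(x))\,d\tau(f)-\Phi(x)=\chi+O(t)+a\,c(w)\,t\,\bigl(\vartheta-1+O(t)\bigr),
\]
with error terms independent of $a$. For large $a$ and small $\delta$, the right side is non-negative on
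$W=B(L,\delta)\setminus L$. Along an orbit started in $W$ and stopped on leaving $W$, the values of $\Phi$ thus form a
submartingale that is bounded above. It has a finite limit a.s., whereas $\Phi\to-\infty$ at $L$. So a.s.\ the orbit does
not tend to $L$ while staying in $W$. Apply this at every starting time, using the Markov property.
\end{proof}

\begin{prop}\label{p:lyap}
Suppose that every minimal set $L\subset D$ satisfies
\begin{equation}\label{e:C}
\chi(\tau,L)<0,\quad\text{or no element of $\supp\tau$ has a critical point on $L$.}
\end{equation}
Let $\Omega_\tau$ be the set of points whose orbit a.s.\ never lands in a minimal set $L\subset D$ with
$\chi(\tau,L)\ge0$. Then {\em (I)} and {\em (II)} of Theorem~\ref{t:2} hold.
\end{prop}

\begin{proof}
For $p\in\CCI$ and $n\ge0$, counting preimages gives
$\sum_{z\in\CCI}\tilde\tau\{\g\mid\g_{n,1}(z)=p\}\le(\max_{f\in\G}\deg f)^n$. So $\CCI\setminus\Omega_\tau$ is at most
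countable.

For a finite minimal set $L$ and $\varepsilon>0$, put
\begin{equation}\label{e:chieps}
\chi_\varepsilon(\tau,L)=\sum_{w\in L}\omega(w)\int\log(\|Df_w\|+\varepsilon)\,d\tau(f).
\end{equation}
This decreases to $\chi(\tau,L)$ as $\varepsilon\to0$. Choose $\varepsilon>0$ and $\rho=\rho_\tau\in(\theta,1)$ so that
$\chi_\varepsilon(\tau,L)<\log\rho$ for every contracting $L\subset D$. Choose $\delta_0>0$ so that each $f\in\G$ is
$(\|Df_w\|+\varepsilon)$-Lipschitz on $B(w,\delta_0)$ for each $w\in D$.

Let $z\in\Omega_\tau$, and take $L$ and $w_n$ from Proposition~\ref{p:conv}(ii). By Lemma~\ref{l:nonneg}, a.s.\ $L$ is
contracting. By continuity, it suffices to prove (b) for all large $k$. If $L\subset V$, then for large $k$ some closed disc
in $V$ contains $w_k$ and a neighbourhood of $z_k$, and (b) follows from Lemma~\ref{l:trap}(ii). If $L\subset D$, take $k$ so
large that $w_{n+1}=\g_{n+1}(w_n)$ and $d(z_n,w_n)<\delta_0/2$ for $n\ge k$. Put
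\[
P_n=\prod_{i=k}^{n-1}\bigl(\|D(\g_{i+1})_{w_i}\|+\varepsilon\bigr).
\]
The law of large numbers for the chain on $L$ holds a.s.\ for all starting times and states at once, and it gives
$P_n=O(\rho^n)$. By the Lipschitz bound, $d(z_n,w_n)\le\delta_0P_n$. If $\delta\sup_nP_n<\delta_0/2$, the same bound gives by
induction
\[
\g_{n,k+1}(B(z_k,\delta))\subset B(z_n,\delta P_n)\subset B(w_n,\delta_0)\qquad(n\ge k).
\]
This proves (b), and (a) follows from (b) by Cauchy's estimate.

To prove (II), consider the pairs $(\g,z)$ such that $\diam\g_{n,1}(\overline B(z,1/i))\to0$ for some $i\in\NN$. They form a
Borel set, on which $z\in F_\g$. By (b) and Fubini's theorem, a.s.\ $J_\g$ has zero area. Also, a.s.\ (b) holds at all points of
a fixed countable dense subset of $\Omega_\tau$. Each component of $F_\g$ contains such a point $y$. Every limit function of
$\{\g_{n,1}\}$ on the component is constant near $y$, hence constant. So all orbits from the component are asymptotic to the
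orbit of $y$.
\end{proof}

\subsection{Systems generated by measures on holomorphic families}\label{ss:generic}

We return to $\Y$ and assume (H2) and (H3). The following proposition is the core of the paper.

\begin{prop}\label{p:key}
Let $\G$ be admissible, and let $\G'$ be a compact neighbourhood of $\G$ in $\Y$. Let $K\ne\CCI$ be a compact
$\G'$-invariant set that meets no trap for $\G$. Then $K\subset S$, and every minimal set of $\G'$ in $K$ contains a
repelling cycle of $\G'$.
\end{prop}

\begin{proof}
We use the open mapping theorem in two ways. First, if $z\notin\Sigma_j$, then $\lambda\mapsto f_{j,\lambda}(z)$ is open. Since
$\G\subset\Int\G'$, we get
\begin{equation}\label{e:int}
f(z)\in\Int K\qquad\text{for all }f\in\G\cap\Y_j\text{ and }z\in K\setminus\Sigma_j.
\end{equation}
Second, let $(q,g)$ be a cycle of $\G$ in a singular minimal set. Varying the parameter of the first letter of $g$ gives a
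holomorphic family of words $g_\lambda$ of $\G'$, all fixing $q$, with $g_{\lambda_0}=g$. Let $\nu(\lambda)$ be the multiplier of
$g_\lambda$ at $q$. If $\nu(\lambda_0)\ne0$, then $\nu$ is an open map by (H2).

A singular minimal set $L\subset K$ is not attracting for $\G$. By Lemma~\ref{l:cycle} it contains a cycle of $\G$ with
$|\nu(\lambda_0)|\ge1$. Since $\nu$ is open, $L$ contains a repelling cycle of $\G'$. It remains to prove $K\subset S$.

If $\Int K=\emptyset$, then $K\subset\bigcap_j\Sigma_j$ by \eqref{e:int}. So $K$ is invariant under all of $\Y$, and $K\subset S$.
Suppose then that $U=\Int K\ne\emptyset$. The set $U$ is $\G'$-invariant. Replacing $K$ by $\overline U$, which has the same
interior, we may assume $K=\overline U$. Let $E$ be the union of the singular minimal sets contained in $K\setminus U$. We shall
construct a trap for $\G$ that meets $K$, which is a contradiction.

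\medskip\noindent\underline{Claim 1.} If $N>\sharp\bigcup_j\Sigma_j$, then $\G^N(K)\subset U\cup E$.

Consider a path of $N$ steps of $\G$ that starts in $K$ and ends outside $U$. It never visits $U$, so all its steps are rigid by
\eqref{e:int}. It therefore contains a rigid cycle, and by (H3) it ends in a singular minimal set $L$. As $L$ is finite and minimal,
and $K$ and $U$ are invariant, we get $L\subset K\setminus U$.

\medskip\noindent\underline{Claim 2.} Every cycle of $\G$ in $E$ is repelling.

Suppose that $(q,g)$ is a cycle in $E$ with $|\nu(\lambda_0)|\le1$. Note that $q\in\partial U$. We construct holomorphic maps
$b_n:\Delta\to U$ and a point $t_0\in\Delta$ such that, in a coordinate $\zeta$ centred at $q$, we have $b_n(t_0)\to0$, and
$b_n(t)/b_n(t_0)\to0$ for all $t$ in a non-empty open set.

If $\nu(\lambda_0)=0$, choose the coordinate so that $g(\zeta)=\zeta^s$. Let $\Delta\subset U$ be a small disc close to $q$, with
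centre $t_0$, and put $b_n(t)=g^n(t)=t^{s^n}$. The ratio tends to $0$ whenever $|t|<|t_0|$.

If $\nu(\lambda_0)\ne0$, then $\nu$ is open, so there is a parameter $t_0$ near $\lambda_0$ with $0<|\nu(t_0)|<1$. For $t$ in a small
ball $\Delta$ about $t_0$, the maps $g_t$ contract a fixed neighbourhood of $q$ towards $q$. Fix $x\in U$ in this neighbourhood and put
$b_n(t)=g_t^n(x)$. Then $b_{n+1}(t)/b_n(t)\to\nu(t)$, so the ratio tends to $0$ whenever $|\nu(t)|<|\nu(t_0)|$.

The minimal set containing $q$ also contains a repelling fixed point $p$ of a word $h$ of $\G'$. Let $u$ be a word with $u(q)=p$. Since
$u$ has finite local degree at $q$, the maps $a_n=u\circ b_n:\Delta\to U$ contradict Lemma~\ref{l:rate}. This proves Claim 2.

\medskip
If $E=\emptyset$, then $\G^N(\overline U)\subset U$ by Claim 1, and $U$ lies in a trap by Lemma~\ref{l:trap}(i). So let $E\ne\emptyset$.
By Claim 2 and Lemma~\ref{l:cycle}, we may take $N$ in Claim 1 so large that $\|Dg_w\|\ge3$ for all $w\in E$ and $g\in\G^N$. Put
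$K_1=\G^N(K)\subset U\cup E$. There is $\varepsilon_0>0$ such that
\begin{equation}\label{e:push}
d(g(z),E)\ge\min\{2\,d(z,E),\,\varepsilon_0\}\qquad(z\in K_1,\ g\in\G^N).
\end{equation}
Indeed, for $z$ in a small ball $B(E,\delta)$ this follows from the bound on the derivatives. The remaining points of $K_1$ form a compact
subset of $U$. Its image under $\G^N$ is again a compact subset of $U$, and so has positive distance from $E$.

For small $\varepsilon\in(0,\varepsilon_0)$, the open set
\[
A=\{z\in\G^N(U)\mid d(z,E)>\varepsilon\}
\]
is non-empty. Its closure lies in $K_1\setminus E\subset U$, so $\G^N(\overline A)\subset\G^N(U)$. Together with \eqref{e:push}, this gives
$\G^N(\overline A)\subset A$. By Lemma~\ref{l:trap}(i), the subset $A$ of $K$ lies in a trap for $\G$, which is the desired contradiction.
\end{proof}

\begin{prop}\label{p:dense}
Let $\G$ and $\G'$ be as in Proposition~\ref{p:key}. Let $V$ be a trap for $\G'$ containing every attracting minimal set of $\G$. Then every
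admissible set $\tilde\G$ close enough to $\G'$ is weakly mean stable with trap $V$, and $D(\tilde\G,V)\subset S$.
\end{prop}

\begin{proof}
The set $D=D(\G',V)$ contains no attracting minimal set of $\G$. By Lemma~\ref{l:trap}(iii), it meets no trap for $\G$. So
Proposition~\ref{p:key} shows that $D\subset S$ and that $\G'$ is weakly mean stable. By Lemma~\ref{l:open}, applied to $\G'$, the set
$\tilde\G$ is weakly mean stable too.

It remains to show that $D(\tilde\G,V)\subset D$. The restriction $f|_S$ is a locally constant function of $f\in\Y$, so in
Lemma~\ref{l:open} we have $\tilde u_w(w)=p_w=\tilde p_w$. There are words with letters in $\Int\G'$ that send $w$ to $p_w$, because $\G$ and
$\G'$ act on $S$ in the same way. Choose $u_w$ to be such a word with the least local degree $s$ at $w$. For small $\delta$ and $\tilde\G$
close to $\G'$, Hurwitz's theorem shows that $\tilde u_w=p_w$ has exactly $s$ solutions in $B(w,\delta)$, counted with multiplicity. The
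letters of $\tilde u_w$ also lie in $\Int\G'$, so $w$ is a solution of multiplicity at least $s$. Thus $w$ is the only solution, and
Lemma~\ref{l:open} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:1} and \ref{t:2}]
Let $\A_1$ be the interior of the set of weakly mean stable $\tau\in\M$ with $J_{\ker}(G_\tau)\subset S$. Let $\tau\in\M$ and
$\G=\supp\tau$. By (H1) and Lemma~\ref{l:trap}(iv), some trap $V$ contains all attracting minimal sets of $\G$. For small
$\varepsilon>0$, the closed $\varepsilon$-neighbourhood $\G'$ of $\G$ in $\Y$ is compact, and $V$ is a trap for it. Take a probability
measure $\sigma$ with support $\G'$. By Propositions~\ref{p:dense} and \ref{p:conv}(i), the measure
$(1-\varepsilon)\tau+\varepsilon\sigma$ belongs to $\A_1$. It tends to $\tau$ as $\varepsilon\to0$, so $\A_1$ is dense.

Let $\A_2$ be the set of $\tau\in\M$ satisfying \eqref{e:C} for every singular minimal set $L$. Since $f|_L$ is locally constant in $f$, the
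transition matrix on $L$ and its stationary distribution depend continuously on $\tau$. Hence \eqref{e:chieps} is continuous in $\tau$, and
$\chi(\cdot,L)$ is upper semicontinuous. So both alternatives in \eqref{e:C} are open conditions, and $\A_2$ is open. It contains every
finitely supported $\tau\in\M$, because an atom with a critical point on $L$ forces $\chi(\tau,L)=-\infty$. Thus $\A_2$ is dense.

Put $\A=\A_1\cap\A_2$ and apply Propositions~\ref{p:conv} and \ref{p:lyap}.
\end{proof}

\subsection{Further properties of generic systems}\label{ss:compl}

We record the additional assertions of \cite[Theorems 3.77 and 3.82]{S21}. They are not needed for
Theorems~\ref{t:1}, \ref{t:2} and \ref{t:3}. Let $\tau\in\A$, and let $T_L=\sum_i\alpha_{L,i}$ be the probability of tending to $L$.

\medskip\noindent{\bf (1) The operator on a minimal set.}
By Proposition~\ref{p:conv}(iii), $\omega_{L,i}$ is the only probability measure on $L_i$ fixed by $(M^*)^{r_L}$, and it is carried by every
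non-empty compact $\G^{r_L}$-invariant subset of $L_i$. The set $\bigcup_i\supp\omega_{L,i}$ is compact and invariant, so
$\supp\omega_{L,i}=L_i$. Hence the $L_i$ are the minimal sets of $\G^{r_L}$ in $L$. The same proposition shows that $C(L)$ is the direct sum of
$\{\varphi\mid M^n\varphi\to0\}$ and the span of the functions $1_{L_i}$, which $M$ permutes cyclically. So the unimodular eigenvalues of $M$ on
$C(L)$ are the $r_L$-th roots of unity, and they are simple.

\medskip\noindent{\bf (2) Fatou components.}
Let $U$ be a component of $F(G_\tau)$ and $z\in U$. Since $z\notin D$, the closure of its $G_\tau$-orbit contains an attracting minimal set.
Suppose that $z_n$ tends to a minimal set $L$ for some $\g\in\G^\NN$. Then all limit functions of $\{\g_{n,1}\}$ on $U$ are constant. If
$L\subset V$, this follows from Lemma~\ref{l:trap}(ii). If $L\subset D$, it holds because a non-constant limit takes its values in $F(G_\tau)$, by
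Hurwitz's theorem. Hence all orbits from $U$ are asymptotic to $(z_n)$. In particular, $T_L$ and $\alpha_{L,i}$ are constant on $U$, and
$\alpha_{L,i}=1$ on $U$ if $U$ meets $L_i$.

\medskip\noindent{\bf (3) Equicontinuity.}
At $z\in\Omega_\tau$, Theorem~\ref{t:2}(I)(b) and dominated convergence show that $\{M^n\varphi\}_n$ is equicontinuous for every $\varphi$. The
functions $T_L$ and $\alpha_{L,i}$ have the form $\lim_nM^{nl}\varphi$, so they are continuous at $z$. If $z\notin\Omega_\tau$, then $T_L(z)>0$ for
some $L\subset D$ with $\chi(\tau,L)\ge0$. But $T_L=0$ on the dense set $\Omega_\tau$, by Lemma~\ref{l:nonneg}. So $T_L$ and some $\alpha_{L,i}$ are
discontinuous at $z$, and both equicontinuity at $z$ and uniform convergence near $z$ fail. With probability $T_L(z)$ the orbit lands in $L$, and
from then on it has exponent $\chi(\tau,L)$ by the law of large numbers.

\medskip\noindent{\bf (4) Non-vanishing of exponents.}
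Let $L$ be a singular minimal set with $\chi=\chi(\cdot,L)\not\equiv0$. Then $\chi\ne0$ on an open and dense subset of $\A$. Openness holds because
$\chi$ is upper semicontinuous, and continuous where the second alternative in \eqref{e:C} holds. For density we follow
\cite[Proposition 3.55]{S21}. Suppose that $\chi=0$ on a non-empty open subset of $\A$. For large $n$, this subset contains measures
$\sum_{j\le m}\sum_{i\le n}p_{ij}\delta_{f_{j,\lambda_{ij}}}$ with all $p_{ij}>0$. The parameters $(p_{ij},\lambda_{ij})$ for which no atom has a
critical point on $L$ form a connected, open and dense set, on which $\chi$ is real-analytic. So $\chi$ vanishes there, and hence on a dense subset
of $\M$. The open set $\{\chi<0\}$ is then empty, so no element of $\Y$ has a critical point on $L$. Therefore $\chi$ is continuous and
$\chi\equiv0$, a contradiction.

\section{Random relaxed Newton's method}\label{s:newton}

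\begin{proof}[Proof of Theorem~\ref{t:3}]
Let $k=\deg g$. Each $N_\lambda$ fixes a root of multiplicity $s$ with multiplier $1-\lambda/s$, fixes $\infty$ with multiplier
$(1-\lambda/k)^{-1}$, and maps $Z_g$ to $\infty$. For $\lambda\in\Lambda$ and $s\ge1$ we have $0\le|1-\lambda/s|<1$. So the roots are attracting and
$\infty$ is repelling. If $g$ has only one root $x$, then $N_\lambda(z)-x=(1-\lambda/k)(z-x)$, and everything is immediate with $\A=\M$.

Otherwise $\{N_\lambda\}$ is a holomorphic family in $\Ratp$, homeomorphic to $\Lambda$, with $S=\Sigma_1=Q_g\cup Z_g\cup\{\infty\}$. The singular
minimal sets are the single roots and $\{\infty\}$. For any compact subset of $\Lambda$, small discs about the roots form a trap $V$, in which all
orbits tend to roots exponentially fast. Thus (H1)--(H3) hold, and $\A_2=\M$. The set $Z_g\cup\{\infty\}$ is invariant and lies in $J(G_\tau)$. So (II)
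follows from Theorems~\ref{t:1} and \ref{t:2}, once we show that the measures in (I) belong to $\A_1$.

Let $\G=\{N_\lambda\mid|\lambda-1|\le\frac12\}$. Following the proof of \cite[Theorem 4.4]{S21}, we show that every attracting minimal set $L$ of $\G$
is a root. The set $L$ lies in $F(N_1)$ and contains an attracting cycle of $N_1$, by the proof of Lemma~\ref{l:trap}(iv). This cycle lies in $\CC$. If
its period is $1$, it is a root and we are done. Otherwise choose consecutive points $x_0,x_1,x_2$ of the cycle with $|x_1-x_0|$ maximal. Then $L$
contains $\G(\{x_0\})$ and $\G(\{x_1\})$. These are the closed discs with centres $x_1$ and $x_2$ and radii $\frac12|x_1-x_0|$ and $\frac12|x_2-x_1|$.
They cover the segment $[x_1,x_2]$. This is impossible, since distinct points of an attracting cycle lie in distinct Fatou components.

Now let $\tau$ be as in (I). Proposition~\ref{p:dense}, with $\G'=\supp\tau$ and the above trap $V$, shows that $\tau\in\A_1$ and that
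$D(\G',V)\subset S$. So the minimal sets of $\tau$ are the roots and $\{\infty\}$, and only the roots are contracting. For $z\notin S$ the map
$\lambda\mapsto N_\lambda(z)$ is injective. As $\tau$ has no atoms, the orbit of such a point a.s.\ never meets $S$. Hence
$\Omega_\tau=\CC\setminus Z_g$, and (I) follows from Proposition~\ref{p:lyap} and the contraction in $V$.
\end{proof}

\section{An example}\label{s:ex}

\begin{ex}\label{ex}
For $\lambda\in\CC\setminus\{0\}$, let
\[
f_\lambda(z)=1-3z^2+2z^3+z^2(1-z)^2+\lambda z(1-z)^2-\lambda^{-1}z^2(1-z).
\]
These quartic polynomials interchange $0$ and $1$, with $f_\lambda'(0)=\lambda$ and $f_\lambda'(1)=\lambda^{-1}$. We have $S=\{0,1,\infty\}$, and
(H1)--(H3) hold. For every $\tau\in\M$,
\[
\chi(\tau,\{0,1\})=\frac12\int\log|f'(0)f'(1)|\,d\tau(f)=0 .
\]
So the family is exceptional, and \cite[Theorem 1.2]{S21} does not apply to it. By Theorem~\ref{t:2}, a generic system in this family nevertheless has
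negative Lyapunov exponents at all but countably many initial points.
\end{ex}

\section{List of notations}

\begin{itemize}
\item $F(G)$, $J(G)$, $J_{\ker}(G)$, $M_\tau$, $\tilde\tau$, $\g_{n,k}$, $z_n$, $F_\g$, $J_\g$, $\chi(\tau,L)$, $\Y_j$, $\M$, $\Sigma_j$, $S$: Section 1.
\item $\G^n$, $\G(A)$, trap, $D(\G,V)$, cycle, weakly mean stable: Section~\ref{s:pre}.
\item $L_i$, $r_L$, $\omega_{L,i}$, $\alpha_{L,i}$: Proposition~\ref{p:conv}. $\Omega_\tau$: Proposition~\ref{p:lyap}.
\item $\A_1$, $\A_2$, $\A$: Section~\ref{ss:generic}.
\end{itemize}

\end{document}
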